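\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\bk}{\mathbf k}
\newcommand{\eps}{\varepsilon}

\title{A Hurwitz bound for Chevalley groups and the genus of covers with monodromy $E_8(p)$ in characteristic $p$}
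\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abhyankar found many families of groups of Lie type that are monodromy
groups of rational functions in their defining characteristic.  We prove
that not every simple group of Lie type arises in this way, even as a
composition factor.  If $p$ is large and $E_8(p)$ is a composition factor
of the monodromy group of a separable cover of curves $Y\to Z$ in
characteristic $p$, then $g(Y)>p^{28}$.  The main step is a Hurwitz bound
which allows arbitrary wild ramification: if a simple Chevalley group $S$
over $\F_p$, of rank $r$ and Coxeter number $h$, acts faithfully on a curve
of genus $g\ge2$ in characteristic $p$, then
\[
        |S|\le C\,p^{\frac54(r+\lfloor h/2\rfloor)}(g-1),
\]
where $C$ depends only on the root system.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$.  Curves
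are smooth, connected and, unless called affine, projective.  The
\emph{monodromy group} of a separable cover $Y\to Z$ is the Galois group of
its Galois closure.

Wild ramification allows a curve of genus $g\ge2$ over $k$ to have many
more than $84(g-1)$ automorphisms.  The basic bounds are due to Stichtenoth
\cite{Sti73} and Nakajima \cite{Nakajima}.  In characteristic $2$, the
$2$-groups attaining Nakajima's bound were studied by
Giulietti--Korchm\'aros \cite{GK} and Tafazolian \cite{Taf}.  For the whole
automorphism group, Tafazolian \cite{Taf2} proved a quadratic bound for
positive $p$-rank and odd $p$, and Korchm\'aros--Timpanella \cite{KT} found
the optimal exponents for ordinary curves.  The groups of the extremal
examples, such as the Hermitian and the Dickson--Guralnick--Zieve curves,
involve groups of Lie type in characteristic $p$.  The same groups are
responsible for the failure over $k$ of the following theorem, conjectured
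by Guralnick and Thompson \cite{GT}.

\begin{theorem}[Frohardt--Magaard \cite{FM}]\label{thm:FM}
Fix $g\ge0$.  Apart from cyclic and alternating groups, only finitely many
simple groups are composition factors of monodromy groups of complex covers
$Y\to\mathbf P^1$ with $g(Y)=g$.
\end{theorem}

Indeed, Abhyankar \cite{Abh94,Abh96} constructed covers of genus zero over
$k$ whose monodromy groups are classical groups in characteristic $p$, of
unbounded rank and field size.  Guralnick \cite{Gur} excluded many groups of
Lie type in other characteristics, and conjectured that
Theorem~\ref{thm:FM} holds over $k$ once the groups of Lie type in
characteristic $p$ are set aside.  This leaves the question of whether all
of those groups have to be set aside.

\begin{problem}\label{prob}
Is every finite simple group of Lie type in characteristic $p$ a
composition factor of the monodromy group of a separable rational function
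over $k$?
\end{problem}

There is no obstruction to the existence of covers with few branch points.
Each of these groups is the Galois group of an \'etale cover of the affine
line \cite{Raynaud}, and explicit covers with two branch points come from
Deligne--Lusztig varieties; see Gross \cite{Gross}.  As far as we know, no
group of Lie type had been excluded in its own characteristic.  We show
that Problem~\ref{prob} has a negative answer in every sufficiently large
characteristic.

\begin{theorem}\label{thm:main}
There are constants $c>0$ and $p_0$ with the following property.  Let
$p\ge p_0$, and let $Y\to Z$ be a separable cover of curves over $k$ whose
monodromy group has $E_8(p)$ as a composition factor.  Then
\[
        g(Y)\ge c\,\frac{p^{113/4}}{\log p}>p^{28}.
\]
In particular, $E_8(p)$ is not a composition factor of the monodromy group
of any separable rational function over $k$.
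\end{theorem}

If $g(Y)$ is small, the Castelnuovo--Severi inequality produces a curve on
which $E_8(p)$ exceeds the Hurwitz bound by a factor close to $p^{29}$.  We
rule this out by a bound valid for all Chevalley groups.  Let $G$ be a split
simple group of adjoint type, of rank $r$ and Coxeter number $h$.  For
$p\ge5$, let $S_p$ be the simple subgroup of $G(\F_p)$ generated by the
unipotent elements.  Constants implied by $\ll$, $\gg$ and $\asymp$ depend
only on the root system of $G$.

\begin{theorem}\label{thm:hurwitz}
Let $p\ge5$, and let $S_p$ act faithfully on a curve $X$ over $k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X/S_p=\mathbf P^1$, the only branch point is $\infty$, and $\nu$
points of $X$ lie above it, then
\[
        2g(X)-2+\nu\gg p^{-\lfloor h/2\rfloor}\,|S_p|.
\]
\item If $g(X)\ge2$, then, whatever the ramification,
\[
        |S_p|\ll p^{\frac54(r+\lfloor h/2\rfloor)}\,(g(X)-1).
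\]
\end{enumerate}
\end{theorem}

For $E_8$ one has $r=8$ and $h=30$, so the exponent in \textup{(ii)} is
$115/4<29$.

\begin{remark}
The proof of part \textup{(i)} uses an ultraproduct and gives no values for
the constants.  It is carried out for prime fields.  We make no claim in
Theorem~\ref{thm:main} about $E_8(p^a)$ with $a>1$, or about the other
exceptional types.
\end{remark}

Section~\ref{sec:prelim} contains two lemmas, on ramification groups and on
the genus of a Galois closure.  In Section~\ref{sec:affine} we show that a
cover of the affine line of very small genus gives a long string of
Frobenius translates of a nilpotent element, and we bound the length of such
a string by $h/2$.  Section~\ref{sec:hurwitz} completes the proof of
Theorem~\ref{thm:hurwitz}, and Section~\ref{sec:E8} proves
Theorem~\ref{thm:main}.  The classification of finite simple groups enters
only in Section~\ref{sec:E8}.

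\section{Preliminaries}\label{sec:prelim}

Let a finite group $S$ act faithfully on a curve $X$.  For an inertia group
$I$ with lower ramification groups $I_i$, put
\[
 P=I_1,\qquad e=[I:P],\qquad
 \delta=\sum_{i\ge1}(|I_i|-1),\qquad
 \delta'=\sum_{i\ge2}(|I_i|-1).
\]
The Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
 \frac{2g(X)-2}{|S|}
 =2g(X/S)-2+\sum_{\text{branch points}}\Bigl(1+\frac{\delta-1}{|I|}\Bigr).
\end{equation}

\begin{lemma}\label{lem:local}
The integer $e$ divides $\delta$.  If $\delta'>0$, there is a power $D$ of
$p$ such that
\[
        D\mid\delta',\qquad D^2\mid|P|,\qquad D\ge\frac{|P|}{2\delta'}.
\]
\end{lemma}

\begin{proof}
For $i\ge1$, the group $I_i/I_{i+1}$ is an additive subgroup of $k$ stable
under multiplication by the $i$-th power of a primitive $e$-th root of
unity \cite[Chapter~IV, \S2]{Serre}.  Hence $e$ divides
$i(|I_i|-|I_{i+1}|)$.  The sum of these numbers is $\delta$.

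For an irreducible complex representation $\psi$ of $P$, put
\[
        b(\psi)=\sum_{i\ge2}\frac{|I_i|}{|P|}\codim\psi^{I_i}.
\]
If $\psi$ is nontrivial, this is its Artin conductor minus $2\dim\psi$.
Thus $b(\psi)$ is an integer \cite[Chapter~VI, \S2]{Serre}.  Decomposing
the regular representation gives $\delta'=\sum_\psi b(\psi)\dim\psi$.  Let
$D$ be the least dimension of a $\psi$ with $b(\psi)\ne0$.  All the
dimensions are powers of $p$, so $D\mid\delta'$ and $D^2\mid|P|$.  Finally
$|I_i|\le2(|I_i|-1)$ when $I_i\ne1$, whence
$1\le b(\psi)\le2D\delta'/|P|$.
\end{proof}

\begin{lemma}\label{lem:CS}
Let a finite group $\Gamma$ act faithfully on $X$, and let $H$ be a maximal
subgroup with trivial core.  Let $d$ be the length of an orbit of $H$ on
$\Gamma/H$ other than $\{H\}$.  Then
\[
        g(X)-1\le|H|\,\bigl(g(X/H)+d\bigr)\,(1+\log_2|H|).
\]
\end{lemma}

\begin{proof}
The given orbit defines a $\Gamma$-invariant directed graph on $\Gamma/H$
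of out-degree $d$, which is strongly connected by primitivity.  List its
vertices so that each one after the first is an out-neighbour of an earlier
one.  Let $H_i$ be the stabilizer of the $i$-th vertex, and put
\[
 K_i=H_1\cap\dots\cap H_i,\qquad g_i=g(X/K_i),\qquad
 d_i=[K_{i-1}:K_i]\le d,\qquad m_i=[H_i:K_i].
\]
The field $k(X/K_i)$ is the compositum of $k(X/K_{i-1})$ and $k(X/H_i)$.
The Castelnuovo--Severi inequality \cite[Theorem~III.10.3]{Sti} gives
\[
        g_i\le d_ig_{i-1}+m_ig_1+(d_i-1)(m_i-1),
\]
that is,
\[
        |K_i|(g_i-1)\le|K_{i-1}|(g_{i-1}-1)+|H|(g_1-1+d_i).
\]
The last $K_i$ is trivial.  Add these inequalities over the indices with
$d_i>1$, of which there are at most $\log_2|H|$.
\end{proof}

We use two standard facts on $S_p$.  An element of order prime to $p$ lies
in a maximal torus defined over $\F_p$, so its order is at most $(p+1)^r$.
For large $p$, the Lie algebra of $G$ over $\F_p$ is an absolutely
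irreducible $S_p$-module.

\section{Covers of the affine line}\label{sec:affine}

\subsection{Invariant vectors of small degree}

Let $X$ be as in Theorem~\ref{thm:hurwitz}(i), write $S=S_p$, and put
\[
        \eps=\frac{2g(X)-2+\nu}{|S|}.
\]
An inertia group is solvable, hence a proper subgroup of $S$.  Thus
$\nu\ge5$ and $\eps\ge1/|S|$.

Let $s$ be the coordinate on $X/S$, and let $R$ be the integral closure of
$k[s]$ in $k(X)$.  For $0\ne f\in R$, define
\[
        \deg f=\frac{\nu}{|S|}\max_x\,(-\ord_xf),
\]
where $x$ runs over the poles of $s$.  Then $\deg f\ge0$, with equality
only for constants.  The degree of a sum is at most the larger of the two
degrees, and
\[
 \deg(ff')\le\deg f+\deg f',\qquad
 \deg f^p=p\deg f,\qquad \deg(s^jf)=j+\deg f.
\]
Since $R$ is \'etale over $k[s]$, the derivation $\partial=d/ds$ preserves
$R$.  It satisfies $\partial^p=0$ and has kernel $R^p$.  The divisor of
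$ds$ is supported on the poles of $s$ and has multiplicity $(2g(X)-2)/\nu$
at each.  From $\ord_x\partial f\ge\ord_xf-1-\ord_xds$ we obtain
\begin{equation}\label{eq:derivative}
        \deg\partial f\le\deg f+\eps.
\end{equation}

For a finite-dimensional $\F_p[S]$-module $V$, put $M(V)=(V\otimes R)^S$.
The degree of an element of $M(V)$ is the largest degree of its
coordinates.  Both $\partial$ and the $p$-th power map $\varphi$ act on
$M(V)$ through $R$.  By Galois descent,
\begin{equation}\label{eq:descent}
        M(V)\otimes_{k[s]}k(X)\cong V\otimes k(X).
\end{equation}

\begin{lemma}\label{lem:small}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $V\ne0$ and $V^S=0$, there is $m\in M(V)$ with $\deg m\le\eps$ and
$\partial m\ne0$.
\item Elements of $M(V)$ of degree less than $1$ that are linearly
independent over $k$ are linearly independent over $k(X)$.
\end{enumerate}
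\end{lemma}

\begin{proof}
(a) By \eqref{eq:descent}, $M(V)\ne0$.  Choose $m\ne0$ of least degree $a$.
Since $V^S=0$, we have $a>0$.  If $\partial m=0$, then $m=\varphi(m')$ with
$\deg m'=a/p$, which is impossible.  The last nonzero derivative
$\partial^im$ has $i\le p-1$ and lies in $\varphi M(V)$.  Hence
$pa\le a+(p-1)\eps$ by \eqref{eq:derivative}.

(b) A relation over $k[s]$ can be written as $\sum_js^jm_j=0$, where the
$m_j$ are $k$-linear combinations of the given elements.  A nonzero term
$s^jm_j$ has degree in $[j,j+1)$, so every $m_j$ vanishes.  The elements are
therefore independent over $k[s]$, and \eqref{eq:descent} applies.
\end{proof}

\subsection{Passage to characteristic zero}

For the rest of this section, suppose that Theorem~\ref{thm:hurwitz}(i) is
false, and put
\[
        L=\lfloor h/2\rfloor+1\ge2.
\]
Since $\eps\ge1/|S_p|$, there are then infinitely many primes $p$ and covers
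$X_p$ over fields $k_p$ of characteristic $p$ such that
\begin{equation}\label{eq:assumption}
        p^{L-1}\eps_p\longrightarrow0.
\end{equation}
Fix a non-principal ultrafilter on these primes.  Limits, and the words
``almost all'', refer to it.

Let $\Omega_p$ be an algebraic closure of $k_p(X_p)$.  Denote by
\[
        \mathbf F\subset\bk\subset\mathbf R\subset\Omega,
        \qquad \mathbf S,\qquad \Pi
\]
the ultraproducts of $\F_p\subset k_p\subset R_p\subset\Omega_p$, of $S_p$,
and of $\Aut(\Omega_p/k_p(s))$.  The fields $\bk$ and $\Omega$ are
algebraically closed of characteristic $0$.  We have a derivation
$\partial$ of $\mathbf R$, a surjection
$\rho:\Pi\to\mathbf S\subset G(\mathbf F)$, and an automorphism $\varphi$
of $\Omega$ which commutes with $\Pi$ and has fixed field $\mathbf F$.

Let $\fg$ be the Lie algebra of $G$ over $\Omega$.  Automorphisms of
$\Omega$ act on $G(\Omega)$, on $\fg$ and on
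$\Omega[G]=\Q[G]\otimes\Omega$ through the split $\Q$-structure.  The
formula
\[
        \sigma*x=\rho(\sigma)\,\sigma(x)\,\rho(\sigma)^{-1}
\]
defines a twisted action of $\Pi$ on $G(\Omega)$ and on $\fg$, which
commutes with $\varphi$.  We call an object \emph{invariant} if it is
stable under this action.

\begin{lemma}\label{lem:irreducible}
An invariant subspace $W\subset\fg$ with $\varphi W=W$ is $0$ or $\fg$.
\end{lemma}

\begin{proof}
The reduced echelon basis of $W$ is fixed by $\varphi$, so $W$ is defined
over $\mathbf F$.  Hence $\sigma(W)=W$ for $\sigma\in\Pi$, and invariance
gives $\Ad(\mathbf S)W=W$.  The adjoint module of $S_p$ is absolutely
irreducible for almost all $p$, so $\mathbf S$ is irreducible on $\fg$.
\end{proof}

Let $G$ act on its coordinate ring by left translation,
$(\ell(x)f)(y)=f(x^{-1}y)$.  The ring $\Q[G]$ is a union of
finite-dimensional subspaces $V$ stable under left and right translation.
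Each has a reduction $V_p$ for almost all $p$, which is an $S_p$-module
through $\ell$.  An element $f\in V\otimes\mathbf R$ is represented by a
sequence $f_p\in V_p\otimes R_p$.  For $j\ge1$, let $\cA_j$ consist of $0$
and of those $f$, for varying $V$, such that
\[
        f_p\in M(V_p)\text{ for almost all }p,
        \qquad p^{j-1}\deg f_p\longrightarrow0.
\]
The $\cA_j$ form a decreasing chain of $\bk$-subalgebras of $\Omega[G]$,
stable under right translation by $G(\bk)$.  By Lemma~\ref{lem:small}(b),
\begin{equation}\label{eq:disjoint}
        \Omega\otimes_{\bk}\cA_j\longrightarrow\Omega[G]
        \quad\text{is injective}.
\end{equation}
Define closed subgroups
\[
        Z_j=\{x\in G(\Omega):\ell(x)f=f\text{ for all }f\in\cA_j\}.
\]
They are invariant, because the operator $\ell(\rho(\sigma))\circ\sigma$
fixes $\cA_j$ pointwise and conjugates $\ell(x)$ to $\ell(\sigma*x)$.

\begin{lemma}\label{lem:chain}
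Let $1\le j\le L$.  Then $\partial$ is a nonzero locally nilpotent
derivation of $\cA_j$ with kernel $\varphi\cA_{j+1}$.  Moreover,
\[
 Z_j\subset Z_{j+1}\cap\varphi Z_{j+1},\qquad
 \dim Z_{j+1}=\dim Z_j+1<\dim G.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:derivative} and \eqref{eq:assumption}, $\partial$ preserves
$\cA_j$.  Its kernel is $\varphi\cA_{j+1}$ because taking $p$-th roots
divides degrees by $p$.  The inclusion of groups follows, since $\cA_j$
contains both $\cA_{j+1}$ and $\varphi\cA_{j+1}$.

Let $f\in\cA_j\cap(V\otimes\mathbf R)$.  As $\partial$ is nilpotent on
$R_p$, the nonzero derivatives of $f_p$ are linearly independent over
$k_p$.  Lemma~\ref{lem:small}(b) therefore gives $\partial^{\dim V}f=0$.

Matrix coefficients embed the adjoint module in $\Q[G]$.  Applying
Lemma~\ref{lem:small}(a) to it, we find an element of $\cA_j$ with nonzero
derivative.  Its last nonzero derivative lies in a nontrivial irreducible
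$G$-module, so it is a nonconstant function on $G$.  Thus $\cA_{j+1}$
contains a nonconstant function, and $Z_{j+1}\ne G$.

Choose $m\in\cA_j$ with $u=\partial m\ne0$ and $\partial u=0$.  Induction
on the order of nilpotence shows that
\begin{equation}\label{eq:slice}
        \cA_j[1/u]=(\varphi\cA_{j+1})[1/u][m],
\end{equation}
a polynomial ring in $m$.  Hence
$\trdeg_{\bk}\cA_{j+1}=\trdeg_{\bk}\cA_j-1$.

It remains to see that $\trdeg_{\bk}\cA_i=\dim G-\dim Z_i$ for every $i$.
Since $G(\bk)$ is Zariski dense, $\Omega\cA_i$ is stable under all right
translations.  A sufficiently large finite-dimensional right-stable
subspace of it contains a transcendence basis and has pointwise stabilizer
$Z_i$ under $\ell$.  The fibres of the morphism defined by this subspace
are the cosets $Z_iy$.  Thus
$\trdeg_\Omega\Omega\cA_i=\dim G-\dim Z_i$, and \eqref{eq:disjoint}
completes the proof.
\end{proof}

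\begin{proposition}\label{prop:string}
There is an element $\xi\in\fg$ spanning an invariant line such that, with
$\xi_i=\varphi^i(\xi)$, any $L$ or fewer consecutive $\xi_i$ form a basis
of the Lie algebra of a unipotent subgroup.  In particular,
\begin{equation}\label{eq:interior}
 [\xi_a,\xi_b]\in\langle\xi_i:a<i<b\rangle
 \qquad(0<b-a<L).
\end{equation}
\end{proposition}

\begin{proof}
Put $N=\dim Z_{L+1}$.  Lemma~\ref{lem:chain} gives $L\le N<\dim G$.  Define
\[
        W_N=\Lie Z_{L+1},\qquad W_{i-1}=W_i\cap\varphi W_i.
\]
These subalgebras are invariant.  They are also algebraic, since in
characteristic $0$ the formation of Lie algebras commutes with
intersections.

We claim that $\dim W_i=i$.  The space $W_{N-1}$ contains $\Lie Z_L$ and
differs from $W_N$ by Lemma~\ref{lem:irreducible}.  Hence
$W_{N-1}=\Lie Z_L$.  If the claim holds for $i$ and for $i-1>0$, then
$W_{i-1}$ and $\varphi W_{i-1}$ are hyperplanes of $\varphi W_i$, distinct
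by the same lemma.  This proves the claim for $i-2$, and shows also that
$W_i=W_{i-1}+\varphi^{-1}W_{i-1}$.  Writing $W_1=\Omega\xi$, we get
\[
        W_i=\langle\xi_0,\xi_{-1},\dots,\xi_{1-i}\rangle.
\]

As $\Omega\xi$ is algebraic, $\xi$ is nilpotent or semisimple.  The element
$\xi_1$ lies in $\varphi W_N$ but not in $W_{N-1}$.  Therefore the
derivation $\Delta=d\ell(\xi_1)$ of $\Omega[G]$ kills $\varphi\cA_{L+1}$
but does not kill $\cA_L$.  Use \eqref{eq:disjoint} to extend
$\partial|_{\cA_L}$ to an $\Omega$-linear derivation $\tilde\partial$ of
$\Omega\cA_L$.  By \eqref{eq:slice} we have $\Delta=c\,\tilde\partial$ on
$\Omega\cA_L$, where $c=\Delta(m)/u$ is a nonzero rational function on $G$.
Both derivations commute with right translation by $G(\bk)$, so $c$ is
constant.  Thus $\Delta$ is nonzero and locally nilpotent on $\Omega\cA_L$,
and $\xi_1$ is not semisimple.  All the $\xi_i$ are therefore nilpotent.

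Suppose that $W_{i-1}$ is the Lie algebra of a unipotent group.  The
connected group with Lie algebra $W_i$ then has a unipotent subgroup of
codimension $1$, and so is solvable.  Its Lie algebra is spanned by
nilpotent elements, so it is unipotent.  Induction and translation by
powers of $\varphi$ give the first assertion.

In a nilpotent Lie algebra, a subalgebra of codimension $1$ contains all
brackets.  Applying this to $\langle\xi_a,\dots,\xi_{b-1}\rangle$ and
$\langle\xi_{a+1},\dots,\xi_b\rangle$ gives \eqref{eq:interior}.
\end{proof}

\subsection{Commutators in the string}

Because the string is invariant under a shift, \eqref{eq:interior} can be
sharpened.  Infinite shift-invariant systems of root groups were studied in
a similar spirit by Gr\"uninger, Horn and M\"uhlherr \cite{GHM}.

\begin{lemma}\label{lem:jacobi}
For $0<d<L$ one has
$[\xi_0,\xi_d]\in\langle\xi_i:L-d\le i<d\rangle$.
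\end{lemma}

\begin{proof}
We may assume that $[\xi_0,\xi_j]\ne0$ for some $0<j<L$.  Take $j$ least,
so that terms of the string at distance less than $j$ commute.  Put
$w=L-j$, and for $0\le a<w$ write
\[
        \eta_a=[\xi_0,\xi_{j+a}]=\sum_{0<i<j+a}c_{a,i}\,\xi_i.
\]
Let $\kappa(a)$ be the least $i$ with $c_{a,i}\ne0$, or $\infty$ if
$\eta_a=0$.  We must prove that $a+\kappa(a)\ge w$.

Suppose first that $\kappa=\kappa(0)<w$, and put $l=j+\kappa<L$.  Since
$\kappa<j$, the element $\xi_j$ commutes with $\xi_1,\dots,\xi_l$, and hence
with $[\xi_0,\xi_l]$.  The Jacobi identity gives $[\eta_0,\xi_l]=0$.  But
$[\eta_0,\xi_l]=c_{0,\kappa}\,\varphi^\kappa(\eta_0)\ne0$.  Therefore
\[
        w\le\kappa(0)<j.
\]
It follows that $\xi_j,\dots,\xi_{L-1}$ commute.  For $0\le a,b<w$, put
\[
 B(a,b)=[\eta_a,\xi_{j+b}]
       =\sum_{0<i\le b}c_{a,i}\,\varphi^i(\eta_{b-i}).
\]
The Jacobi identity now says that $B(a,b)=B(b,a)$.  All these elements lie
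in the span of the independent vectors $\xi_0,\dots,\xi_{L-1}$.

Let $E=\{a:\kappa(a)<w\}$.  There is nothing to prove if $E$ is empty, so
let $a_0$ be its least element.  If $a\in E$ and $b=\kappa(a)$, then
$B(a,b)$ is a nonzero multiple of $\varphi^b(\eta_0)$.  Thus $B(b,a)\ne0$,
which forces $\kappa(b)\le a$.  In particular $b\in E$, and so
\begin{equation}\label{eq:kappa}
        \kappa(a)\ge a_0\qquad(a\in E).
\end{equation}
Take $a=a_0$ and $b=\kappa(a_0)$.  Then $\kappa(b)=a_0$, so $B(b,a_0)$ is a
nonzero multiple of $\varphi^{a_0}(\eta_0)$.  Comparison of the least
indices in $\varphi^b(\eta_0)$ and $\varphi^{a_0}(\eta_0)$ gives
$\kappa(a_0)=a_0$.

Suppose that $2a_0<w$.  In $B(a_0,2a_0)$, the term
$c_{a_0,a_0}\varphi^{a_0}(\eta_{a_0})$ has a nonzero coefficient at
$\xi_{2a_0}$.  Every other term of $B(a_0,2a_0)$, and every term of
$B(2a_0,a_0)$, involves an $\eta_a$ with $a<a_0$, and hence only indices at
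least $w$.  This contradicts the symmetry of $B$.  Thus $2a_0\ge w$, and
\eqref{eq:kappa} gives $a+\kappa(a)\ge w$ for all $a\in E$.
\end{proof}

\subsection{The Coxeter number}

We use the filtrations familiar from Kempf's theory of instability
\cite{Kempf}.  If $T$ is a maximal torus of $G$ over $\Omega$ and
$\lambda\in X_*(T)\otimes\mathbb R$, let $\fg^{\ge t}(\lambda)$ be the sum
of the weight spaces of $T$ on which $\lambda$ is at least $t$.  We identify
two pairs $(T,\lambda)$ that give the same family of subspaces, and call
the result a \emph{filtration}.

The stabilizer of $\lambda$ is the parabolic subgroup $Q(\lambda)$ with Lie
algebra $\fg^{\ge0}(\lambda)$, and $\lambda$ comes from every maximal torus
of $Q(\lambda)$.  Any two filtrations therefore come from a common torus,
and we form their sum in such a torus.  An inner product invariant under
the Weyl group gives a well-defined pairing $(\lambda,\lambda')$, preserved
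by $G(\Omega)$ and by automorphisms of $\Omega$.  For $0\ne y\in\fg$, put
\[
        \mu(y,\lambda)=\max\{t:y\in\fg^{\ge t}(\lambda)\}.
\]
On each $X_*(T)\otimes\mathbb R$ this is a minimum of weights of $\fg$.
Hence it is superadditive and positively homogeneous in $\lambda$.

\begin{lemma}\label{lem:displacement}
Every invariant filtration $\lambda$ satisfies
$(\lambda,\varphi\lambda)\le\cos(2\pi/h)\,|\lambda|^2$.  Consequently
\[
        |\lambda+\varphi^{\pm1}\lambda|\le2\cos(\pi/h)\,|\lambda|.
\]
\end{lemma}

\begin{proof}
Choose a Borel subgroup $B\subset Q(\lambda)$ and a maximal torus
$T\subset B\cap\varphi B$.  Write $\varphi B=wBw^{-1}$ with $w$ in the Weyl
group.  Since $G$ is split, automorphisms of $\Omega$ preserve each
conjugacy class of filtrations and of parabolic subgroups.  As $\lambda$ is
dominant for $B$ and $\varphi\lambda$ is dominant for $\varphi B$, we get
$\varphi\lambda=w\lambda$.

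Let $J$ be the set of simple reflections which fix $\lambda$ or occur in a
reduced word for $w$, and let $Q_J\supset B$ be the corresponding parabolic
subgroup.  It contains $\varphi B$ and $Q(\lambda)$.  Conjugate parabolic
subgroups with a common Borel subgroup coincide.  Hence $\varphi Q_J=Q_J$,
and $Q_J$ is invariant.  By Lemma~\ref{lem:irreducible}, $Q_J=G$.

Replace $w$ by the longest element of its coset modulo the stabilizer of
$\lambda$.  Every simple reflection now occurs in $w$, so $w$ lies above
some Coxeter element $c$ in the Bruhat order.  Then $c\lambda-w\lambda$ is
a nonnegative combination of simple coroots, and
$(\lambda,w\lambda)\le(\lambda,c\lambda)$.  The eigenvalues of the
orthogonal map $c$ are $h$-th roots of unity different from $1$
\cite[\S3.16]{Humphreys}.  Therefore
$(\lambda,c\lambda)\le\cos(2\pi/h)|\lambda|^2$.
\end{proof}

The sine weights in the next proof are suggested by extremal problems for
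band-limited functions; compare \cite{Logan}.

\begin{proof}[Proof of Theorem~\ref{thm:hurwitz}\textup{(i)}]
Put
\[
 a_i=\sin\frac{\pi i}{L},\qquad
 b_i=\sin\frac{\pi(i-\frac12)}{L},\qquad
 \tau=2\cos\frac{\pi}{2L}.
\]
Then $a_0=a_L=0$, $a_{i-1}+a_i=\tau b_i$ and $b_i+b_{i+1}=\tau a_i$.
Consider the sets of filtrations
\begin{align*}
 \cK&=\{\lambda:\mu(\xi_i,\lambda)\ge a_i\text{ for }1\le i\le L-1\},\\
 \cK'&=\{\lambda:\mu(\xi_i,\lambda)\ge b_i\text{ for }1\le i\le L\}.
\end{align*}
Neither contains $0$.  Both are nonempty, because $\xi_1,\dots,\xi_L$ lie
in the nilradical of a Borel subalgebra.  Their intersections with the
spaces $X_*(T)\otimes\mathbb R$ are closed convex polyhedra, of which there
are finitely many up to linear isometry.  Each set therefore has a shortest
element.  It is unique, since two shortest elements come from a common
torus and their midpoint would be shorter.  Call these elements $\Lambda$
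and $\Lambda'$.  They are invariant because the lines $\Omega\xi_i$ are.

For $0<i<L$, let $U_i$ be the span of the $\xi_j$ with $0<j<L$ and
$a_j\ge a_i$.  Then $\cK$ is defined by the conditions
$U_i\subset\fg^{\ge a_i}(\lambda)$.  If $L-d\le j<d$, then $a_j\ge a_d$.
Lemma~\ref{lem:jacobi} thus shows that $\xi_0$ normalizes every $U_i$.  So
$\exp(\Omega\xi_0)$ preserves $\cK$ and fixes $\Lambda$, which means that
$\mu(\xi_0,\Lambda)\ge0$.  The proof of Lemma~\ref{lem:jacobi} applies
equally to $\varphi^{-1}$ and the reversed string $\xi_{L-i}$, and gives
$\mu(\xi_L,\Lambda)\ge0$.  Therefore
\[
        \mu(\xi_i,\Lambda)\ge a_i\qquad(0\le i\le L).
\]

Since $\mu(\xi_i,\varphi\lambda)=\mu(\xi_{i-1},\lambda)$, superadditivity
gives
\[
        \tau^{-1}(\Lambda+\varphi\Lambda)\in\cK',\qquad
        \tau^{-1}(\Lambda'+\varphi^{-1}\Lambda')\in\cK.
\]
By minimality and Lemma~\ref{lem:displacement},
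\[
 \tau|\Lambda'|\le2\cos(\pi/h)\,|\Lambda|,\qquad
 \tau|\Lambda|\le2\cos(\pi/h)\,|\Lambda'|.
\]
Hence $\cos(\pi/2L)\le\cos(\pi/h)$, that is, $2L\le h$.  This contradicts
$L=\lfloor h/2\rfloor+1$.
\end{proof}

\section{Short orbits and the Hurwitz bound}\label{sec:hurwitz}

As in \cite{Sti73,Nakajima}, the essential case is that of one wild and at
most one tame short orbit.

\begin{proof}[Proof of Theorem~\ref{thm:hurwitz}\textup{(ii)}]
Write $S=S_p$, and put
\[
        v=\frac{2g(X)-2}{|S|},\qquad \beta=r+\lfloor h/2\rfloor.
\]
We must show that $v\gg p^{-5\beta/4}$.

If $g(X/S)\ge1$, or if the action is tame, then \eqref{eq:RH} gives
$v\ge1/42$ as in Hurwitz's argument.  Suppose that $X/S=\mathbf P^1$ and
that $\infty$ is a wild branch point.  Let $I,P,e,\delta,\delta'$ refer to
this point.  Since $\delta-1\ge|P|-2\ge|P|/2$, it contributes at least
$1+1/(2e)$ to \eqref{eq:RH}.  If the other branch points contribute at
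least $1$ in total, then $v\ge1/(2e)\gg p^{-r}$.  We may therefore assume
that there is at most one other branch point, placed at $0$, and that it is
tame of index $n$.  Put $n=1$ if there is none.  Then $n\ll p^r$, and
\[
        v=\frac{\delta-1}{|I|}-\frac1n.
\]

Pull the cover back along $s\mapsto s^n$.  The normalized pullback is
connected because $S$ has no nontrivial cyclic quotient, and it is \'etale
over the affine line by Abhyankar's lemma.  Away from $\infty$ it is an
\'etale cyclic cover of $X$ of degree $n$, prime to $p$.  Its invariant
$\eps$ is therefore
\begin{equation}\label{eq:eps}
        \eps=n\Bigl(v+\frac1{|I|}\Bigr),
\end{equation}
and part \textup{(i)} gives $\eps/n\gg p^{-\beta}$.  Put $\theta=v|I|>0$.
If $\theta\ge1/10$, then $v\ge\eps/(11n)\gg p^{-\beta}$.

Assume now that $\theta<1/10$.  By Lemma~\ref{lem:local}, $A=\delta/e$ is
an integer.  From \eqref{eq:eps} we get $\eps=j/|P|$, where $j=nA-|P|$ is a
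positive integer, and $1+\theta=ej/n$.  Hence
\[
        |P|-1\le\delta=(1+\theta)\Bigl(\frac{|P|}{j}+1\Bigr).
\]
As $|P|\ge5$, this forces $j=1$.  Thus
\begin{equation}\label{eq:j1}
 n|P|=\frac n\eps\ll p^\beta,\qquad nA=|P|+1,\qquad
 \delta'-2=(e-n)A=\theta(|P|+1).
\end{equation}
In particular $\delta'\ge3$.  With $D$ as in Lemma~\ref{lem:local}, write
$\delta'=D\gamma$ and $|P|=D^2z$.  By \eqref{eq:j1},
\[
        D\gamma\equiv2,\qquad D^2z\equiv-1\pmod A,
\]
so $A$ divides $\gamma^2+4z$.  Put $y=\delta'^2/|P|$.  The lower bound for
$D$ gives $\gamma\le2y$ and $1\le z\le4y$.  Consequently
\[
        \frac{|P|}{n}<A\le4y^2+16y\le68y^2,
\]
that is, $\delta'/|P|>(68n|P|)^{-1/4}$.  On the other hand,
$\delta'\le3(\delta'-2)\le4\theta|P|$.  Since $e=(1+\theta)n$, we conclude
that
\[
        v=\frac{\theta}{e|P|}\gg(n|P|)^{-5/4}\gg p^{-5\beta/4}.\qedhere
\]
\end{proof}

\begin{remark}
For $\operatorname{PSL}_2(p)$ acting on $\mathbf P^1$ one has $n=(p+1)/2$,
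and the pullback above has $\eps=1/p$.  Thus part \textup{(i)} is sharp in
type $A_1$.  In type $A_2$, the Dickson--Guralnick--Zieve curves \cite{GKT}
have $|S_p|\asymp p^8$ and genus $\asymp p^5$, so their Hurwitz ratio is
$\asymp p^{r+\lfloor h/2\rfloor}$.  The factor $5/4$ comes only from the
case $\theta<1/10$, and we do not know whether it is needed.
\end{remark}

\section{Covers with composition factor $E_8(p)$}\label{sec:E8}

In this section $S=E_8(p)$.  This group has order $\asymp p^{248}$ and no
outer automorphisms.  Its root elements generate it and form a single
conjugacy class, of size $\asymp p^{58}$.

\subsection{Reduction to simple and diagonal monodromy}

Reductions of the following kind are due to Guralnick \cite{Gur}; we prove
the form that we need.  We use standard facts on primitive groups
\cite[Chapter~4]{DM} and the solvability of the outer automorphism groups
of simple groups.  We also use Hering's theorem
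\cite[Appendix~1]{Liebeck}: every non-abelian composition factor of a
finite linear group transitive on nonzero vectors is alternating, linear,
symplectic, or the derived group of some $G_2(2^a)$.

\begin{proposition}\label{prop:reduction}
Let $g\ge1$.  Suppose that $S$ is a composition factor of the monodromy
group of a separable cover $Y\to Z$ with $g(Y)\le g$.  Then there is a
separable cover $Y'\to Z'$ with $g(Y')\le2g$ whose monodromy group $\Gamma'$
is primitive and satisfies one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Gamma'=S$.
\item $\Gamma'$ has a subgroup $S\times S$ of index at most $2$, acting as
it does on $S$ by left and right multiplication.
\end{enumerate}
\end{proposition}

\begin{proof}
Among the covers satisfying the hypothesis, choose one whose monodromy
group $\Gamma$ has least order, and then one of least degree.  If it factors
as $Y\to Y_1\to Z$, every composition factor of $\Gamma$ is a composition
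factor of the monodromy group of one of the two maps.  Hence $\Gamma$ is
primitive.  Let $X$ be the Galois closure, write $Y=X/H$, and let $M$ be a
minimal normal subgroup of $\Gamma$.  It is transitive on $\Gamma/H$.

For $K\le\Gamma$, the number $2g(X/K)$ is the inner product of the
permutation character $1_K^\Gamma$ with the character of the first \'etale
cohomology group of $X$.  Suppose that $K_i\le T_i\le\Gamma$ and that
$\sum_i(1_{K_i}^\Gamma-1_{T_i}^\Gamma)$ is contained in $1_H^\Gamma$.
Together with Riemann--Hurwitz, this gives
\begin{equation}\label{eq:prym}
 \sum_i([T_i:K_i]-1)\bigl(g(X/T_i)-1\bigr)
 \le\sum_i\bigl(g(X/K_i)-g(X/T_i)\bigr)\le g.
\end{equation}

\emph{The group $M$ is not abelian.}  Otherwise $M$ is a vector space over
a prime field $\F_l$ and $\Gamma=M\rtimes H$.  Choose representatives $N_i$
of the $H$-orbits on hyperplanes, with stabilizers $H_i$, and put
$K_i=N_iH_i$ and $T_i=MH_i$.  Grouping the characters of $M$ by their
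kernels shows that \eqref{eq:prym} applies, with $[T_i:K_i]=l$.  Since $H$
is irreducible, the elements of $H$ fixing every hyperplane in one orbit
are simultaneously diagonalizable.  So the kernel of $\Gamma$ on
$\Gamma/T_i$ is solvable and nontrivial.  By minimality, $g(X/T_i)>g$.
Then \eqref{eq:prym} forces $l=2$ and a single orbit.  Thus $H$ is
transitive on the nonzero vectors of the dual space, contrary to Hering's
theorem.

\emph{The factors of $M$ are isomorphic to $S$.}  Write
$M=M_1\times\dots\times M_t$ with $M_i$ simple.  Choose a minimal set
$A\subset\{1,\dots,t\}$ for which $M^A=\prod_{i\notin A}M_i$ is
intransitive.  This condition says that $H\cap M$ does not project onto
$\prod_{i\in A}M_i$.  A subgroup of a product of non-abelian simple groups
that projects onto every pair of factors is the whole product.  Hence
$|A|$ is $1$ or $2$, and in the second case the projection of $H\cap M$ is
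a diagonal subgroup.

Let $T$ be the stabilizer of $A$ in $\Gamma$, and let $K\le T$ be the
stabilizer of an orbit of $M^A$.  Then $[T:K]\ge5$.  The $M^A$-invariant
functions on $\Gamma/H$ with sum zero afford the character $1_K^T-1$.  By
the minimality of $A$, each of their irreducible $M$-constituents is
nontrivial on $M_i$ exactly when $i\in A$.  The spaces attached to the
different conjugates of $A$ are therefore independent, and
\eqref{eq:prym} applies to the pair $K\le T$.  It gives
\[
        g(X/T)\le\lfloor g/4\rfloor+1\le g,\qquad g(X/K)\le2g.
\]
The kernel of $\Gamma$ on $\Gamma/T$ has orbits of length at most $2$ on
the set of factors $M_i$.  Moreover, $C_\Gamma(M)$ is trivial or isomorphic
to $M$, and $\operatorname{Out}(M_1)$ is solvable.  Thus every non-abelian
composition factor of this kernel is isomorphic to $M_1$.  If
$M_1\not\cong S$, the cover $X/T\to Z$ contradicts minimality.

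Finally, take $Z'=X/T$.  If $|A|=2$, then $Y'=X/K$ satisfies \textup{(b)},
since $\operatorname{Out}(S)=1$.  If $|A|=1$, take $Y'=X/K'$, where $K'$ is
a maximal subgroup of $T$ containing $K$.  The monodromy group is primitive
with a normal subgroup $S$, and so is the direct product of $S$ and its
centralizer.  We are in case \textup{(a)} if the centralizer is trivial,
and in case \textup{(b)} otherwise.
\end{proof}

\subsection{Subdegrees and the genus}

\begin{lemma}\label{lem:subdegree}
Let $H$ be a maximal subgroup of $S$.  Then $[S:H]\gg p^{57}$, and $H$ has
an orbit on $S/H$, other than $\{H\}$, of length $d\ll p^{-29}[S:H]$.
\end{lemma}

\begin{proof}
Suppose that $H$ is the parabolic subgroup obtained by deleting node $i$ of
the Dynkin diagram, and let $s_i$ be the corresponding simple reflection.
Let $N_i$ be the number of positive roots of the diagram without $i$, and
let $N_i'$ be the number for the diagram without $i$ and its neighbours.
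Then $[S:H]\asymp p^{120-N_i}$, and the orbit $Hs_iH/H$ has length
$\asymp p^{1+N_i-N_i'}$.  In Bourbaki's numbering the exponents are
\[
\begin{array}{c|cccccccc}
 i&1&2&3&4&5&6&7&8\\ \hline
 120-N_i&78&92&98&106&104&97&83&57\\
 1+N_i-N_i'&22&16&12&8&10&13&18&28
\end{array}
\]
and the assertion follows.

By Liebeck and Saxl \cite{LS}, a maximal subgroup of $E_8(p)$ of order at
least $p^{110}$ is parabolic or of type $A_1E_7$ or $D_8$.  If $H$ is not
parabolic, we therefore have $|H|\ll p^{136}$ and $[S:H]\gg p^{112}$.
Choose a root element $u\notin H$.  The orbit of $uH$ has length at most
$[H:C_H(u)]\ll p^{58}$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $g=\max\{g(Y),1\}$, and let $X'$ be the Galois closure of the cover
$Y'\to Z'$ of Proposition~\ref{prop:reduction}.  We claim that $S$ acts
faithfully on a curve $X$ with
\begin{equation}\label{eq:upper}
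        g(X)-1\ll|S|\,p^{-57}\,(g+p^{28})\log p.
\end{equation}
In case \textup{(a)}, take $X=X'$ and apply Lemmas~\ref{lem:CS}
and~\ref{lem:subdegree}.  In case \textup{(b)}, a point stabilizer has order
at most $2|S|$, and the root elements form one of its orbits.
Lemma~\ref{lem:CS} gives
\[
        g(X')-1\ll|S|(g+p^{58})\log p.
\]
The second factor of $S\times S$ acts faithfully on $X=X'/(S\times1)$, and
$g(X)-1\le(g(X')-1)/|S|$.  This is stronger than \eqref{eq:upper}.

The group $S$ does not act faithfully on a curve of genus $0$ or $1$.
Hence Theorem~\ref{thm:hurwitz}(ii) applies and gives
$|S|\ll p^{115/4}(g(X)-1)$.  Combining this with \eqref{eq:upper}, we obtain
\[
        g+p^{28}\gg\frac{p^{113/4}}{\log p}.
\]
Since $113/4>28$, the theorem follows for all sufficiently large $p$.
\end{proof}

\end{document}
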